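# Optimal preparation of long-range entanglement in stochastic quantum circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Measurements allow shallow circuits to create long-range entanglement, but gates and measurements may fail without warning. For circuits in which they act only with probabilities $p_u$ and $p_m$, Angelidi, Szyniszewski and Pal found that a cat state takes exponentially long to emerge, and showed numerically that halting the gates makes this time logarithmic. We determine the optimal time. For all $p_u,p_m>0$, an $n$-qubit cat state with known stabilizer signs can be prepared with infidelity $\epsilon$ in depth $O[(p_u^{-1}+p_m^{-2})\ln(n/\epsilon)]$, with no knowledge of where the faults occurred. A refined form of this bound is tight, uniformly in all four parameters. In two dimensions we prove that, contrary to earlier expectations, no schedule on the original lattices reaches the toric code or Xu–Moore state when $p_u<1$, except with exponentially small probability. Five ancillas per check and equally unreliable $XX$ gates remove this obstruction, and both states are then prepared in the same optimal depth. For arbitrary independent timing errors, logarithmic depth suffices whenever the averaged gate can create any entanglement.

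## 1 Introduction

Cat states and topologically ordered states are basic resources for metrology and error correction. Local unitary circuits need a depth that grows with the linear size of the system to create them [2]. Ising gates followed by single-qubit measurements do so in constant depth [3–5]. It is therefore important to know how much of this advantage survives on unreliable hardware.

Angelidi, Szyniszewski and Pal [1] posed this question for circuits whose gates and measurements are randomly omitted. They found that the local stabilizers of a cat state appear in logarithmic time, while its global symmetry takes exponential time. Their simulations show that switching off the gates removes the exponential scale on a chain, and they proposed the same remedy in two dimensions. Fixing the signs of the stabilizers required the locations of the successful measurements.

Other kinds of imperfection are better understood. Constant-depth protocols tolerate weak measurements or local noise up to a threshold in suitable geometries [4, 6–8]. Gates with small success probability suffice if their failures are heralded [9–11]. Very noisy operations can steer a register through a precisely known Hamiltonian [12]. For ideal gates and noisy readout, Cao and Lin recently found the optimal depth of a remote parity measurement [13].

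The closest technique is Campbell's observation that a parity projection can be purified by repetition when the noise only corrupts its reported value [14]. Related constructions appear in Refs. [15–18]. In the distributed schemes of Refs. [14, 15], accurate local gates purify a noisy link. We use the same principle in a setting where every gate and every measurement may fail almost always, without heralding.

Our main result is the optimal preparation depth, up to a constant factor, for a family of states that includes all three targets of Ref. [1]. It holds at all nonzero success probabilities. We also prove that the two-dimensional proposal of Ref. [1] cannot succeed with imperfect gates, so that changing the circuit is necessary.

Section 2 defines the model and states the result. Section 3 gives the protocol on the chain and the lower bounds. Section 4 treats timing errors, Sec. 5 treats two dimensions, and Sec. 6 discusses limitations. Detailed proofs are in the appendices.

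## 2 Preparation times in stochastic circuits

### 2.1 Fault-free circuits

Consider $n$ data qubits and a collection of nonempty subsets $C$, called checks. Each check has even size at most $d$, and each data qubit lies in at least one and at most $d$ checks. With $Z_C=\prod_{j\in C}Z_j$, the target is

$$
|\Psi\rangle\propto\prod_C(1+Z_C)\,|+\rangle^{\otimes n}. \tag{1}
$$

Neighboring pairs on a ring give the cat (GHZ) state. The four-site stars of the Lieb and square lattices give the toric code and Xu–Moore states. Every single-qubit marginal of $|\Psi\rangle$ is maximally mixed, because $X_j$ and $Y_j$ anticommute with a check and $Z_j$ anticommutes with the stabilizer $\prod_iX_i$.

All qubits start in $|-\rangle$. Without faults, one couples an ancilla to each qubit of its check by $e^{-i\pi ZZ/4}$ and measures it in the $X$ basis. This prepares $|\Psi\rangle$ up to known single-qubit Clifford gates.

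### 2.2 Stochastic circuits

We use the fault model of Ref. [1]. An attempted gate acts with probability $p_u$ and otherwise does nothing. An attempted $X$ measurement acts with probability $p_m$, and otherwise does nothing and reports a fair random bit. Faults are independent and unheralded. The rates are known, and we write $q_u=1-p_u$ and $q_m=1-p_m$.

A protocol is *check-local* if it obeys the following rules.

- Each check owns at most $b$ ancillas.
- These couple to the data of that check by $e^{-i\pi ZZ/4}$, and to one another by $e^{-i\pi ZZ/4}$ or $e^{-i\pi XX/4}$.
- In one time step, each allowed pair attempts at most one gate, and then each ancilla attempts at most one $X$ measurement.
- A classical controller chooses the attempts using all earlier reports.

The continuously running circuit, the local decoder and the halting protocol of Ref. [1] are check-local with $b=1$.

A trajectory specifies all faults and outcomes. We compare protocols using two depths.

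- $T_{\rm traj}$ is the least depth at which, with probability at least $1-\epsilon$, the trajectory leaves the data exactly in $Q|\Psi\rangle$ for some Pauli operator $Q$. Stabilizer signs are ignored, as in Ref. [1].
- $T_{\rm known}$ is the least depth at which the controller can name a Pauli operator $Q$ such that the data state $\rho$ obeys $\mathbb E\langle\Psi|Q\rho Q|\Psi\rangle\ge1-\epsilon$.

The operator $Q$ is a Pauli frame kept in software. No runs are discarded.

### 2.3 Optimal depth

**Main result.** Fix $d$ and $b\ge5$. If all checks have size two, any fixed $b\ge1$ is allowed. For all $p_u,p_m\in(0,1]$, $0<\epsilon\le1/4$ and $n/\epsilon\ge64d^4$, the optimal check-local depths are

$$
T_{\rm known}=\Theta\!\left(1+\Lambda\ln\frac n\epsilon\right),\qquad
\Lambda=\frac1{|\ln q_u|}+\frac1{|\ln(1-p_m^2)|}, \tag{2}
$$

$$
T_{\rm traj}=\Theta\!\left(1+\Lambda_0\ln\frac n\epsilon\right),\qquad
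\Lambda_0=\frac1{|\ln q_u|}+\frac1{|\ln q_m|}. \tag{3}
$$

The implied constants depend only on $b$ and $d$, and $1/|\ln0|$ means zero. Schedules fixed in advance attain both bounds, so feedback gains at most a constant factor.

For $p_u,p_m\le1/2$ we have $\Lambda_0=\Theta(p_u^{-1}+p_m^{-1})$ and $\Lambda=\Theta(p_u^{-1}+p_m^{-2})$. The halting time prescribed in Ref. [1] is of order $p_u^{-2}p_m^{-1}\ln(n/\epsilon)$. Equation (3) replaces this product by a sum and lowers the power of $p_u$. Equation (2) gives the additional price of learning the signs.

### 2.4 Origin of the slow time scales

Take $b=1$. An *epoch* of an ancilla runs from one successful measurement, or from the start, to the next successful measurement. Let $\nu_j$ count the successful gates to data qubit $j$ during an epoch, and let $S=\{j:\nu_j\text{ odd}\}$. Put $D=\prod_je^{-i\pi\nu_jZ_j/4}$. If the ancilla goes from $X=x$ to $X=x'$, the data undergo

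$$
K=\tfrac12\left(D+xx'D^\dagger\right)
=\tfrac12D\left(1+xx'\,i^{\sum_j\nu_j}Z_S\right). \tag{4}
$$

For even $|S|$, this measures $Z_S$ up to a diagonal unitary. For odd $|S|$, it is proportional to a diagonal unitary.

On the chain, a bond is fixed when an epoch ends with both of its qubits in $S$. Frequent measurements end the epochs too early, which explains the factor $p_u^{-2}$. If the gates never stop, a finite fraction of the ancillas is also entangled with the data at a typical time. Waiting for all of them to detach produces the exponential scale. Both effects suggest separating gates from measurements in time.

## 3 Error mitigation by protected parity measurements

The *error* of an operation is half its diamond distance from an ideal operation, with classical outputs included. Errors at most add under composition. We call an operation *efficient* if, for every $\delta\le1/2$, it can be implemented with error $\delta$ in depth $O(1+\Lambda\ln(1/\delta))$.

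### 3.1 Reading an ancilla

Consider a pointer qubit $a$, possibly accompanied by a helper qubit. An *ideal read* of $X_a$ is an instrument on these qubits whose Kraus operators have rank one and commute with $X_a$. It reports the eigenvalue of $X_a$ times a fixed, possibly unknown sign. A *read with error $\eta$* is within $\eta$ of an ideal read and has Kraus operators that commute with $X_a$ exactly.

The simplest read consists of $l$ measurement attempts and a majority vote. All successful attempts give the same value $x$. Each report can be written as $x$ times an independent sign of mean $p_m$.

The read is ideal if some attempt succeeds and a strict majority of these signs is positive. This event is independent of the quantum state, so the Chernoff bound gives

$$
\eta\le q_m^l+(1-p_m^2)^{l/2}\le2(1-p_m^2)^{l/2}. \tag{5}
$$

Reads of $X$ are therefore efficient.

### 3.2 Measuring a pair

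To measure $Z_1Z_2$, we run the following sequence.

1. Read $X_a$ with error $\eta_0$.
2. Repeat a block $N$ times. A block consists of a read with error $\eta$, then $k$ steps attempting the gates on $Z_1Z_a$ and $Z_2Z_a$ without measurements, then another read with error $\eta$.
3. Read $X_a$ with error $\eta_0$.

We estimate the parity $w$ from the number of blocks whose two reads disagree. We set $\sigma=1$ if the two outer reads disagree, and $\sigma=0$ otherwise.

Every operation in this sequence commutes with $Z_1$, $Z_2$ and $X_1X_2X_a$, whatever faults occur. Within a parity sector, the only possible disturbance is therefore $Z_1$, and it is always accompanied by a flip of $X_a$. The outer reads detect the net disturbance, however many faults occur between them.

An *ideal parity measurement* is an instrument that outputs $(w,\sigma)$ and has Kraus operators of the form

$$
Z_1^\sigma\,\Pi_w\otimes|\phi'\rangle\langle\phi|,\qquad \Pi_w=\tfrac12(1+wZ_1Z_2). \tag{6}
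$$

Here $\phi$ and $\phi'$ are unnormalized states of the pointer and helper.

Write an attempted gate as $e^{-i\theta ZZ}$ with random $\theta$, and define $\zeta=\mathbb E\,e^{2i\theta}$. For omitted gates, $\zeta=q_u+ip_u$. Appendix A proves that the error of the sequence is at most

$$
2\eta_0+\sqrt2\,(1-g^2)^{N/4},\qquad g=(\operatorname{Im}\zeta^k)^2-4\eta, \tag{7}
$$

whenever $g>0$. Appendix B takes $k$ of order $1/p_u$ and deduces that **efficient reads yield efficient parity measurements**.

### 3.3 Cat states

Suppose every check has size two. We run the sequence on all checks simultaneously, each with error $\epsilon/(nd)$. Operations of different checks commute, because they meet only on the data, where they are diagonal. There are at most $nd$ checks, so the total error is at most $\epsilon$.

By Eq. (6), the ideal output is a known product of $Z$ operators applied to $\prod_C(1+w_CZ_C)|+\rangle^{\otimes n}$. Choose a configuration $z^*$ with parities $w_C$. Undoing the $Z$ operators and flipping the qubits with $z_j^*=-1$ gives $|\Psi\rangle$. This proves the upper bound in Eq. (2) for the cat state, using exactly the qubits and operations of Ref. [1].

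### 3.4 Limits on further speedup

Appendix C proves three lower bounds:

$$
T_{\rm known},\,T_{\rm traj}\ge\frac{\ln[n/(8\epsilon)]}{bd\,|\ln q_u|}, \tag{8}
$$

$$
T_{\rm known}\ge\frac{\ln[n/(8d^2\epsilon)]}{bd\,|\ln(1-p_m^2)|},\qquad
T_{\rm traj}\ge\frac{\ln[n/(2d^2\epsilon)]}{bd\,|\ln q_m|}. \tag{9}
$$

For $n/\epsilon\ge64d^4$, each numerator is at least $\frac12\ln(n/\epsilon)$. At least one step is needed to leave the initial product state. The lower bounds in Eqs. (2) and (3) follow.

Equation (8) does not require check-locality. It holds whenever each designated output qubit takes part in at most $bd$ two-qubit gate attempts per step. Connectivity, gate set and ancilla number may be arbitrary, single-qubit operations may be perfect, and failures may be heralded. For fixed $p_u<1$ and $p_m>0$, the scaling $\ln(n/\epsilon)$ is thus optimal among all such architectures.

## 4 Stability under timing imperfections

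Now let each attempted gate have an independent angle $\theta$, drawn from any distribution with known $\zeta=\mathbb E\,e^{2i\theta}$. The angles are hidden from the controller. For $b$ as in the main result and fixed $\zeta$ and $p_m>0$, there are two possibilities.

- If $\operatorname{Im}\zeta\ne0$, then $T_{\rm known}=O(\ln(n/\epsilon))$. This is optimal if $|\zeta|<1$.
- If $\operatorname{Im}\zeta=0$, the fidelity available to the controller never exceeds $1/2$.

For the upper bound, put $s=\operatorname{Im}\zeta$, $k=1$ and $\eta=s^2/8$ in Eq. (7). Then $g=s^2/2$ and each block has constant depth. A parity measurement with error $\delta$ has depth $O(\ln(1/\delta))$, and the constructions of Secs. 3.3 and 5.2 apply unchanged.

For the converse statements, the averaged gate multiplies coherences between the two eigenspaces of its generator by $\zeta$ or $\bar\zeta$. It therefore depends only on $\zeta$. If $|\zeta|<1$, write $\zeta=q+(1-q)\zeta'$ with $q=(1-|\zeta|)/2$, so that $|\zeta'|\le1$. The gate is then a channel omitted with probability $q$, and Eq. (8) applies with $q$ in place of $q_u$.

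If $\zeta$ is real, the averaged gate is a mixture of the identity and a product of Pauli operators. The state conditioned on the reports remains fully separable, so its fidelity is at most $1/2$.

In the timing model of Ref. [1], a successful gate has angle $\vartheta\pi/4$, so $\operatorname{Im}\zeta=p_u\sin(\pi\vartheta/2)$. That work proved that $|\langle ZZ\rangle|$ does not decrease on average. Our schedule gives exponential convergence of the whole state, including its global symmetry, for every $\vartheta$ that is not an even integer.

## 5 Long-range entanglement in two dimensions

### 5.1 Obstruction on the Lieb and square lattices

We return to omitted $\pi/4$ gates, with one ancilla for each four-site check. By Eq. (4), an epoch with $|S|=2$ measures a pair $Z_iZ_j$. Its value is conserved afterwards, so every stabilizer of the target that anticommutes with it is lost permanently.

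No schedule avoids this. Suppose $0<p_u<1$, that $M$ of the checks are independent, and that $\langle\Psi|Z_iZ_j|\Psi\rangle=0$ for distinct $i,j$ in a common check. Appendix D proves that every check-local protocol with $b=1$, of any duration, obeys

$$
\Pr\!\left[\max_Q\langle\Psi|Q\rho_tQ|\Psi\rangle>\tfrac12\ \text{ for some }t\right]\le\kappa^{-M},\qquad
\kappa=1+6\min\!\left(1,\frac{q_u}{p_u}\right)^2. \tag{10}
$$

Here $\rho_t$ is the data state along the trajectory. For $p_u\le1/2$ the bound is $7^{-M}$.

On the periodic Lieb lattice with $L\ge3$, we have $M=L^2-1$, and each pair in a star anticommutes with a plaquette stabilizer.

On the periodic square lattice with even $L\ge4$, there are $L^2/2$ data qubits. Two consecutive rows contain $L$ of them and determine any configuration satisfying all checks, so $M\ge L^2/2-L$. Each pair in a star anticommutes with a diagonal line stabilizer.

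Both targets are therefore reached with probability only $e^{-\Omega(L^2)}$, and the mean preparation time is infinite. Reference [1] expected an exponential mean time that halting would make logarithmic. Equation (10) rules out both expectations, while leaving its results at $p_u=1$ unaffected.

### 5.2 Toric code and Xu–Moore states at any failure rate

To avoid the obstruction, we build each check from protected two-qubit measurements. Each check receives five ancillas: an accumulator $A$, a bridge $B$, a reference $F$, a pointer $P$ and a helper $H$.

The reference takes part only in $ZZ$ gates and is finally discarded. We may therefore treat it as having a fixed, unknown value $Z_F=z_F$. Four operations are then efficient.

1. A read of $X$, by Eq. (5).
2. A $ZZ$ measurement, by Sec. 3.2 with $H$ as the pointer.
3. A read of $Z$ on $A$, $B$ or $P$. We apply operation 2 to the reference and that qubit, with $F$ in the role of qubit 1. By Eq. (6), this is a read whose fixed sign is $z_F$.
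4. A measurement of $X_BX_A$. We exchange $X$ and $Z$ in Sec. 3.2, using $XX$ gates to $P$ and operation 3 for the reads. The byproduct is a known power of $X_B$.

Nesting the constructions does not square the logarithm. Only the two outer reads of operation 4 need an error that decreases with $\delta$.

To measure a check $C$, we first read $Z_A$. For each $j\in C$ in turn, we then measure

$$
X_B,\qquad Z_jZ_B,\qquad X_BX_A,\qquad Z_B. \tag{11}
$$

Finally we read $Z_A$ again. Sequence (11) is the standard construction of a CNOT from parity measurements [19].

Appendix E verifies that the net effect is a measurement of $Z_C$ with a known outcome and a known Pauli byproduct. The unknown $z_F$ cancels because $|C|$ is even. This proves the upper bound in Eq. (2) for every target (1). On the Lieb and square lattices, all couplings remain geometrically local.

## 6 Discussion

We have found the optimal depth for preparing cat, toric code and Xu–Moore states under unheralded omission of gates and measurements. No nonzero success probability is too small, and global symmetries cost no more than local ones. Checks of size two are protected by a conservation law. Checks of size four lack this protection when measured through one ancilla, but inherit it when assembled from pairs.

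Like Ref. [1], we assume that idle qubits do not decohere. Our constants are large and have not been optimized. The measurement bounds (9) rely on check-locality: with ideal gates, copying outcomes onto many spare qubits can overcome readout noise in sublogarithmic depth [13].

Two questions remain open. The first is the optimal dependence on $p_m$ in unrestricted architectures with faulty gates. The second is whether a bounded number of ancillas per check suffices without $XX$ gates.

## Appendix A: Error of the protected parity measurement

We use standard facts about two distributions $\mu,\mu'$ with overlap $\beta=\sum\sqrt{\mu\mu'}$. The overlap is multiplicative over independent samples, and

$$
\tfrac12\beta^2\le\sum\min(\mu,\mu')\le\beta,\qquad
\tfrac12\|\mu-\mu'\|_1\le\sqrt{1-\beta^2}. \tag{12}
$$

First replace the two outer reads by ideal ones, at a cost of $2\eta_0$.

**Estimating the parity.** Fix the conserved values $z_1,z_2$, put $w=z_1z_2$, and write $\zeta^k=c+is$. In one block, the gates apply $e^{-i(\Theta_1z_1+\Theta_2z_2)Z_a}$ to the pointer, where $\Theta_1,\Theta_2$ are independent sums of $k$ angles. With ideal inner reads, the two reports disagree with probability

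$$
f_w=\mathbb E\sin^2(\Theta_1z_1+\Theta_2z_2)=\tfrac12(1-c^2+ws^2). \tag{13}
$$

This holds for any state at the start of the block, and the real reads change it by at most $2\eta$.

Conditioned on any past, the disagreement probability is thus at least $h_+=f_+-2\eta$ if $w=+1$, and at most $h_-=f_-+2\eta$ if $w=-1$. Note that $h_+-h_-=g$. The number of disagreements stochastically dominates ${\rm Bin}(N,h_+)$ in the first case and is dominated by ${\rm Bin}(N,h_-)$ in the second.

Let $\hat w$ be the maximum-likelihood decision between these two binomial distributions. It is a threshold test, so domination and Eq. (12) give

$$
\Pr[\hat w\ne w\mid z_1,z_2]\le\gamma:=(1-g^2)^{N/2}. \tag{14}
$$

**Form of the Kraus operators.** Let $o$ label all faults, angles and outcomes, and let $K_o$ be the corresponding Kraus operator. Sums over continuous angles denote integrals. Since the outer reads have rank one,

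$$
K_o=k_o\otimes|\phi'\rangle\langle\phi|,
$$

where $\phi,\phi'$ have $X_a$ eigenvalues $x,x'$ with $xx'=(-1)^\sigma$. The fixed sign of the reads cancels in this product.

The operator $K_o$ commutes with $Z_1$, $Z_2$ and $X_1X_2X_a$. Hence $k_o$ is diagonal and satisfies $X_1X_2k_oX_1X_2=(-1)^\sigma k_o$. It follows that

$$
k_o=Z_1^\sigma(\alpha_{o,+}\Pi_++\alpha_{o,-}\Pi_-) \tag{15}
$$

for some scalars $\alpha_{o,\pm}$.

**Distance from an ideal measurement.** Define the isometries

$$
V=\sum_o|o\rangle|\hat w(o)\rangle\otimes K_o,\qquad
\widetilde V=\sum_{o,w}|o\rangle|w\rangle\otimes K_o\Pi_w.
$$

Measure the two registers, compute $\sigma$ and discard $o$. This turns $V$ into our instrument. By Eq. (15), it turns $\widetilde V$ into an instrument of the form (6).

For any input $\psi$, possibly entangled with other systems,

$$
\langle\widetilde V\psi|V\psi\rangle=\sum_o\|K_o\Pi_{\hat w(o)}\psi\|^2\ge1-\gamma.
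$$

The inequality follows by decomposing $\psi$ according to $z_1,z_2$ and using Eq. (14). The outputs therefore have trace distance at most $\sqrt{1-(1-\gamma)^2}\le\sqrt{2\gamma}$. Adding $2\eta_0$ proves Eq. (7).

## Appendix B: Depth of the protected parity measurement

Suppose that a read with error $\eta$ has depth $\ell(\eta)=O(1+\Lambda\ln(1/\eta))$. Equation (7) is at most $\delta$ for

$$
\eta_0=\frac\delta4,\qquad N=\left\lceil\frac{4\ln(3/\delta)}{|\ln(1-g^2)|}\right\rceil.
$$

The total depth is $2\ell(\delta/4)+N[k+2\ell(\eta)]$. The first term already has the required size. To bound the second, put $q_*=\max(q_u,q_m)$ and note that $\Lambda\ge\Lambda_0\ge1/|\ln q_*|$.

**Frequent faults, $q_*>1/144$.** Here $\Lambda>1/5$. Take $k=\max(1,\lfloor1/(2p_u)\rfloor)$ and let $s=\operatorname{Im}\zeta^k$.

If $p_u>1/4$, then $k=1$ and $s=p_u$. Otherwise $u=kp_u$ lies in $[1/4,1/2]$. For $\nu\sim{\rm Bin}(k,p_u)$, we then have

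$$
s=\mathbb E\sin\frac{\pi\nu}2\ge\Pr[\nu=1]-\Pr[\nu\ge3]\ge u(1-u)-\frac{u^3}6\ge\frac16.
$$

In both cases $\eta=1/288$ gives $g\ge1/72$, so $N=O(\ln(1/\delta))$. Since $|\ln q_u|\le p_u/q_u$, we also have $k\le1/p_u\le1+\Lambda$. Each block has depth $O(\Lambda)$, as required.

**Rare faults, $0<q_*\le1/144$.** Take $k=1$ and $\eta=q_*$. Then $g\ge1-6q_*$, so $1-g^2\le12q_*\le\sqrt{q_*}$. This gives $N=O(1+\Lambda\ln(1/\delta))$. Since $\Lambda\le2/|\ln(2q_*)|$, each block has depth $O(1)$.

If $q_*=0$, the reads are exact and one block suffices. Parity measurements are thus efficient in every case. The argument is unchanged if $\Lambda$ is replaced throughout by $\Lambda_0$.

## Appendix C: Lower bounds on the depth

**Missing gates.** Consider a protocol of depth $T$. Call a data qubit *untouched* if no two-qubit gate on it has succeeded. Give each data qubit a budget of $bdT$ gate attempts. Assign the weight $f_j=1-q_u^{r_j}$ to an untouched data qubit with remaining budget $r_j$, and the weight $1$ to every other qubit.

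Process the attempts one at a time. An attempt on $i,j$ either succeeds and sets both weights to $1$, or fails and leaves weights $f_i',f_j'$. These satisfy $f_i=p_u+q_uf_i'$, and likewise for $j$. By the Cauchy–Schwarz inequality,

$$
p_u+q_u\sqrt{f_i'f_j'}\le\sqrt{f_if_j}.
$$

Hence $\prod_j\sqrt{f_j}$ is a nonnegative supermartingale for any controller. It equals one when all data qubits are touched, so

$$
\Pr[\text{all touched}]\le(1-q_u^{bdT})^{n/2}.
$$

On each trajectory, an untouched qubit is in a product state with the rest. Since the marginals of $|\Psi\rangle$ are maximally mixed, the fidelity with any $Q|\Psi\rangle$ is then at most $1/2$.

Either criterion therefore requires the probability above to be at least $1-2\epsilon$. Using $-\ln(1-2\epsilon)\le4\epsilon$ gives $nq_u^{bdT}\le8\epsilon$, which is Eq. (8).

**Missing measurements.** Greedily choose a set $J$ of at least $n/d^2$ data qubits, no two of which share a check. At most $bdT$ measurement attempts occur in the checks containing a given $j\in J$.

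All operations are diagonal on the data. The joint law of the trajectory and a final $Z$-basis measurement is therefore unchanged if a uniform configuration $z$ is drawn at the start. For fixed $z$, different checks influence each other only through the controller.

Draw the success flags of all possible measurement attempts in advance. Independently for each $j\in J$, all flags in its checks are negative with probability at least $q_m^{bdT}$. The probability of such a trajectory does not depend on $z_j$. Every check containing $j$ then has zero expectation value, so the state is not of the form $Q|\Psi\rangle$.

Thus $1-\epsilon\le(1-q_m^{bdT})^{|J|}$. Using $-\ln(1-\epsilon)\le2\epsilon$ gives the second bound in Eq. (9).

**Unreliable reports.** The frame $Q$ predicts every check value, and the fidelity is at most the probability that all predictions are right. Reveal $z$ outside $J$. Correct predictions then determine every $z_j$ with $j\in J$, and these bits are independent and uniform.

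Consider the next report from a check containing $j\in J$. Given the revealed bits, the earlier reports and the controller's choices, its mean depends on the hidden bits only through $z_j$. Call the two possible means $\mu_\pm$. Both lie in $[-p_m,p_m]$.

This report can be simulated from one fresh sign $y$ of mean $p_mz_j$. We output a sign with conditional mean

$$
\frac{\mu_++\mu_-}2+\frac{\mu_+-\mu_-}{2p_m}\,y.
$$

This is a valid mean, because its magnitude is at most $\max(|\mu_+|,|\mu_-|)/p_m\le1$. Reports from checks that avoid $J$ need no samples.

The whole record can therefore be simulated from $bdT$ independent samples of each hidden bit. The two sample distributions for one bit have squared overlap $(1-p_m^2)^{bdT}$. By Eq. (12), the best guess errs with probability at least a quarter of this. The guessing problems are independent, so

$$
1-\epsilon\le\left[1-\tfrac14(1-p_m^2)^{bdT}\right]^{|J|}.
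$$

This gives the first bound in Eq. (9).

## Appendix D: Obstruction for four-site checks

Call a completed epoch a *pair epoch* if $|S|=2$ and a *full epoch* if $|S|=4$. Unfinished epochs act as diagonal unitaries. By Eq. (4), the $Z$-basis distribution of the data on a trajectory is uniform, subject only to the parities fixed by pair and full epochs.

After a pair epoch, some $Z_iZ_j$ has a definite value forever. Its expectation value in $Q|\Psi\rangle$ is zero, so the fidelity stays at most $1/2$. If there have been no pair epochs and fewer than $M$ full epochs, some check has zero expectation value, and the same bound holds. The event in Eq. (10) therefore requires $M$ full epochs before the first pair epoch.

Draw $z$ at the start, as in Appendix C. Order the epochs by completion, breaking ties in a fixed way. When an epoch completes, condition on $z$, the controller's choices, the measurement flags so far, the earlier reports, and the gate faults of earlier epochs.

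This fixes the number $k_j$ of attempts on each leg of the current epoch. It reveals nothing about which of them succeeded, because the ancillas do not interact at fixed $z$ and this ancilla has reported only fair bits during the epoch. Each leg thus belongs to $S$ independently, with probability

$$
\pi_j=\tfrac12\left[1-(1-2p_u)^{k_j}\right]\le\max(\tfrac12,p_u).
$$

Consequently $1-\pi_j\ge\pi_j\min(1,q_u/p_u)$. Summing over the six pairs of legs gives

$$
\Pr[\text{pair}]\ge(\kappa-1)\Pr[\text{full}].
$$

Let $W$ start at one, be multiplied by $\kappa$ at each full epoch, and become zero at the first pair epoch. Its conditional mean multiplier is $1+(\kappa-1)\Pr[\text{full}]-\Pr[\text{pair}]\le1$. The maximal inequality for nonnegative supermartingales gives $\Pr[\sup W\ge\kappa^M]\le\kappa^{-M}$, which proves Eq. (10).

## Appendix E: Checks of arbitrary even size

**The ideal circuit.** Replace the four operations of Sec. 5.2 by ideal ones. By Eq. (6), $P$ and $H$ are then unentangled from the other qubits between operations.

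Let $y,y'$ be the two reads of $Z_A$, and let $x_j,w_j,v_j,u_j$ be the outcomes of sequence (11). Absorb the known byproduct on $B$ into the sign of $u_j$. Write $Z_j^{\sigma_j}$ for the byproduct of the $Z_jZ_B$ measurement.

Follow a data basis state $|z\rangle$, dropping factors that do not depend on $z$. The first read sets $z_A=yz_F$. The first two measurements of (11) leave $B$ with $z_B=w_jz_j$. They contribute the amplitude $z_j^{\sigma_j}$, times a further $z_j$ if $x_j=-1$.

Next, $1+v_jX_BX_A$ is applied and $B$ is projected onto $z_B=u_jz_F$. This selects the identity term if $u_jw_jz_jz_F=1$, and the flipping term otherwise. Hence

$$
z_A\longmapsto u_jw_jz_jz_F\,z_A,
$$

with a further amplitude $z_j$ if $v_j=-1$.

Since $z_F^{|C|}=1$, the last read imposes $\prod_{j\in C}z_j=w_C$, where $w_C=yy'\prod_{j\in C}u_jw_j$. The final state of the ancillas does not depend on $z$. The operator applied to the data is therefore proportional to

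$$
\prod_{j\in C}Z_j^{\,\sigma_j+(1-x_jv_j)/2}\;(1+w_CZ_C), \tag{16}
$$

which is determined by the reports.

**Known signs.** Each check uses $4|C|+2\le5d$ efficient operations, and there are at most $nd$ checks. Give each operation the error $\epsilon/(5nd^2)$. All checks run in parallel, and the frame is computed as in Sec. 3.3. For every value of the references, the infidelity is at most $\epsilon$. The depth is $O(1+\Lambda\ln(n/\epsilon))$, which completes the proof of Eq. (2).

**Unknown signs.** Our schedules do not depend on the reports. To bound $T_{\rm traj}$, we may therefore let the decoding be done by an observer who knows which measurements succeeded. For this observer, $l$ attempts give a read with error $q_m^l$. Appendix B then applies with $\Lambda_0$ in place of $\Lambda$, for both the one-ancilla and the five-ancilla constructions. The observer obtains infidelity $\epsilon/2$ in depth $O(1+\Lambda_0\ln(n/\epsilon))$.

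On each trajectory the full system is in a stabilizer state, so every Pauli expectation value is $0$ or $\pm1$. The fidelity of the data with $Q|\Psi\rangle$ is therefore either $1$ or at most $1/2$. It equals $1$ with probability at least $1-\epsilon$, which completes the proof of Eq. (3).
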